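\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{hyperparameters}[theorem]{Hyperparameters}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
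\newcommand{\Ot}{\widetilde O}
\newcommand{\iu}{\mathrm i}
\newcommand{\w}{\bm w}
\newcommand{\uu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\z}{\bm z}
\newcommand{\X}{\bm X}
\newcommand{\Z}{\bm Z}
\newcommand{\G}{\bm G}
\newcommand{\tH}{\mathsf H}
\newcommand{\tM}{\mathsf M}
\newcommand{\tT}{\wh{\mathsf T}}
\newcommand{\tE}{\mathsf E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\RealPart}{Re}

\title{Linear Regression with Self-Selection Bias\\ via Exponential Tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that only the largest of $k$ noisy affine functions of an
$n$-dimensional Gaussian covariate is observed. Zhou~\cite{Zho26} recently
showed that bounded, uncovered regressors can be recovered from such data to
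error $\eps$ in $\poly(n,k,1/\eps)$ time. We give a short, self-contained proof
of this theorem in its full generality, including intercepts, correlated noise
and max-affine regression. In our bound, the exponent of $n$ is moreover an
absolute constant.

The earlier proof restricts the response to a tail slice. We weight each sample
by the exponential of its response. The weighted moments of the covariate are
then close to those of a single mixture of point masses at the regressors, and
the error is controlled by the formula for a Gaussian moment-generating
function. We compress one moment of order $O(\log k)$ and contract it with
random vectors to find one new direction at a time. A single weighted average
turns this direction into a regressor and an intercept.
\end{abstract}

\section{Introduction}

In the disequilibrium market of Fair and Jaffee~\cite{FJ72}, supply and demand
are noisy linear functions of the same features, and the recorded quantity is
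the smaller of the two. The record does not say which side was binding. Even if
it did, a separate regression for each side would be biased, since the noise
helps to decide which side is seen.

\paragraph{Unknown-Index Maximum Self-Selection.}
After a change of sign, this is the case $k=2$ of a model in which we see the
largest of $k$ latent responses, but not the index that attains it. The same
selection rule describes workers who take their best-paid
occupation~\cite{Roy51}.

\paragraph{Computational and Statistical Efficiency.}
Cherapanamjeri, Daskalakis, Ilyas and Zampetakis~\cite{CDIZ23} gave the first
finite-sample algorithm for this model, at a cost exponential in $k$. Gaitonde
and Mossel~\cite{GM24} made the sample complexity polynomial, and Kalavasis,
Mehrotra and Zhou~\cite{KMZ26} reduced the running time to
$\poly(n,k,1/\eps)+2^{\Ot(k)}$. Zhou~\cite{Zho26} then obtained polynomial
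running time. His proof is long, and it is the only one we know of. The purpose
of this paper is to give a simple one.

\subsection{Our Contributions}

The model and the geometric assumption are exactly those of~\cite{Zho26}.

\begin{definition}[Maximum Self-Selection; \cite{CDIZ23,Zho26}]\label{def:model}
Let $2\le k\le n$. The unknowns are regressors $\w_1,\dots,\w_k\in\R^n$ and
intercepts $b_1,\dots,b_k\in\R$. A sample is a pair $(\X,Y_{\max})$ with
\[
 \X\sim N(\bm0,I_n),\qquad Y_i=\ip{\w_i}{\X}+b_i+\xi_i,\qquad
 Y_{\max}=\max_{i\in[k]}Y_i .
\]
The noise $\bm\xi=(\xi_i)_{i\in[k]}$ is a centered Gaussian vector independent
of $\X$. Its entries have variance $1$ and a known pairwise correlation
$\rho\in[0,1]$.
\end{definition}

The case $\rho=1$ is max-affine regression with Gaussian noise.

\begin{assumption}[Boundedness and Uncoveredness]\label{ass:geometry}
There are known $B\ge1$ and $\Delta\in(0,1]$ such that, for all $i\ne j$,
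\[
 \Delta\le\norm{\w_i}\le B,\qquad |b_i|\le B,\qquad
 |\ip{\w_i}{\w_j}|\le\min\{\norm{\w_i}^2,\norm{\w_j}^2\}-\Delta^2 .
\]
\end{assumption}

\begin{theorem}[Polynomial-Time Self-Selection]\label{thm:main}
Let $\eps\in(0,1)$, $\delta\in(0,1/3)$ and $\kappa=\Delta^2/B^2$. Given
independent samples from Definition~\ref{def:model} under
Assumption~\ref{ass:geometry}, Algorithm~\ref{alg:all} returns pairs
$(\wh\w_i,\wh b_i)_{i\in[k]}$ such that, with probability at least $1-\delta$,
some permutation $\pi$ satisfies
\[
 \norm{\wh\w_i-\w_{\pi(i)}}+|\wh b_i-b_{\pi(i)}|\le\eps\qquad(i\in[k]).
\]
It uses $\Ot(n^2)\,\mathcal C$ samples and $\Ot(n^4)\,\mathcal C$ time, where
$\mathcal C=k^{O(\kappa^{-7})}\,\eps^{-O(\kappa^{-2})}\log(1/\delta)$.
\end{theorem}

Both bounds are at most $\Ot\bigl((nk/\eps)^{\poly(B/\Delta)}\log(1/\delta)\bigr)$,
so Theorem~\ref{thm:main} contains \cite[Theorem~1.3]{Zho26}. As in that work,
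we count operations on real numbers and allow Gaussian sampling, elementary
functions and symmetric eigendecomposition.

\subsubsection{Technical Contributions}

We keep the outline of~\cite{Zho26}: favor large responses, estimate high-order
moments implicitly, refine the resulting directions, and subtract what has been
found. Three changes remove most of the work.

\begin{enumerate}[(1)]
\item \emph{An exponential weight replaces the tail slice.} The component
weights no longer depend on the degree. One inequality
(Lemma~\ref{lem:overlap}) bounds both the interaction between responses and the
bias of the subtraction. We need no estimates for Hermite polynomials, no
comparison across degrees, no hypercontractivity and no joint tail bounds.
\item \emph{Random contraction replaces simultaneous diagonalization.} We ask
for only one new direction per round. This removes the eigengap truncation, the
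whitening, and the Sylvester, polar-factor and Davis--Kahan arguments.
\item \emph{A shifted Gaussian replaces restricted least squares.} The shifted
covariate still has identity covariance, so no matrix has to be inverted.
\end{enumerate}

Beyond elementary facts about Gaussians, the proof cites only Weyl's inequality
and the median-of-means estimator.

\section{Technical Overview}

In this overview, $B$ and $\Delta$ are constants.

\subsection{Prior Techniques}

The algorithms of \cite{CDIZ23,GM24} search a net of a $k$-dimensional
subspace. Zhou~\cite{Zho26} avoids the search by showing that the Hermite
moments of $\X$ on the event $T\le Y_{\max}\le T+1$ are nearly sums of tensor
powers of the regressors. The coefficients are integrals of Hermite polynomials
and change with the degree. He projects these moments, whitens them on a
well-conditioned block, and diagonalizes the resulting operators.

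\subsection{Our Approach}

\paragraph{Tilted Moments.}
For large $t$ we have $e^{tY_{\max}}\approx\sum_je^{tY_j}$, and the weight
$e^{tY_j}$ simply moves the mean of $\X$ to $t\w_j$. Let $\X'$ be an independent
standard Gaussian vector and $\Z=(\X+\iu\X')/t$. Powers of a centered complex
Gaussian have mean zero, so
\[
 \E\bigl[e^{tY_{\max}}\Z^{\otimes d}\bigr]\approx\sum_jc_j\w_j^{\otimes d},
 \qquad c_j=\E e^{tY_j}.
\]
The error comes from the terms $e^{t\min\{Y_i,Y_j\}}$. We bound the minimum by a
convex combination that is close to $Y_j$. Uncoveredness makes this combination
less variable than $Y_j$, so the term is smaller than $c_j$ by a factor
$e^{-\Omega(t^2)}$, however large $c_i$ is. Once we subtract a simulation of the
regressors already found, the total error is therefore small relative to the
heaviest \emph{remaining} weight. Taking $t=\Theta(\sqrt{\log k})$ keeps the
variance polynomial.

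\paragraph{Finding One Direction.}
Iterative projections~\cite{LL22,DK25} give a compact representation of the
moment of order $s+1=\Theta(\log k)$. We contract it with $s$ independent
Gaussian vectors. With probability $e^{-O(s)}=1/\poly(k)$, all of them have
inner product at least $2$ with the heaviest direction, and then that direction
dominates the result. The tensor itself tells us which trial to keep.

\paragraph{Refinement.}
If we reweight so that the mean of $\X$ lies far along the direction found, the
corresponding response almost always wins. Its slope and intercept are then
first moments.

\subsection{Organization}

Sections~\ref{sec:related} and~\ref{sec:prelim} cover related work and
preliminaries. The three steps above are carried out in
Sections~\ref{sec:moments}, \ref{sec:tensor} and~\ref{sec:refine}, and
Section~\ref{sec:main} combines them.

\section{Related Works}\label{sec:related}

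\paragraph{Regression with Self-Selection.}
The closest work is~\cite{Zho26}. Besides its outline, we take from it the use
of complexified covariates in this problem and the idea of peeling by simulating
the recovered responses. An earlier form of peeling appears in~\cite{CDIZ23}.
That a large projection of $\X$ near a regressor forces that regressor to win
was shown in~\cite{GM24}. For max-affine regression, see also~\cite{GPGR22}.

\paragraph{Gaussian Mixture Models.}
The iterative projections of Section~\ref{sec:projections} are due to Liu and
Li~\cite{LL22}, and their general form is due to Diakonikolas and
Kane~\cite{DK25}. The latter framework needs the same weights in every degree,
which Zhou lists among the obstacles to applying it. Exponential tilting, a
classical change of measure, removes this obstacle. We prove the version we use.

\paragraph{Tensor Decomposition and Shallow Neural Networks.}
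Isolating a component with a product of logarithmically many random linear forms
goes back to Barak, Kelner and Steurer~\cite{BKS15}. Gaussian contractions of
implicit moment tensors were recently used to learn positive ReLU networks by
Zheng~\cite{Zhe26} and by Diakonikolas, Diakonikolas, Wang and
Zarifis~\cite{DDWZ26}. The latter also test candidates through high powers of
their correlations. Section~\ref{sec:contractions} is an instance of these ideas.
It is short because our directions are separated and we need only one of them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Normalization}

We identify tensors with vectors and write $\norm\cdot$ for the Euclidean
(Frobenius) norm. The pairing $\ip\cdot\cdot$ is bilinear, also on complex
arguments. For random variables, $\norm\cdot_p$ is the $L^p$ norm. Logarithms
are natural, and $\uu_i=\w_i/\norm{\w_i}$.

From now on we divide all responses by $B$, and let $Y_i,\w_i,b_i,\xi_i$ denote
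the rescaled quantities. Thus $\Var\xi_i=B^{-2}$ and
$|\ip{\w_i}{\w_j}|\le\min\{\norm{\w_i}^2,\norm{\w_j}^2\}-\kappa$. For all
$i\ne j$, it follows that
\begin{gather}
 \kappa\le\norm{\w_i}^2\le1,\qquad |b_i|\le1,\qquad
 \kappa\le\Var Y_i\le2,\qquad\Var(Y_i-Y_j)\le8,\label{eq:bounded}\\
 |\ip{\uu_i}{\uu_j}|\le1-\kappa,\qquad
 \ip{\w_i-\w_j}{\uu_i}\ge\kappa,\qquad
 \Cov(Y_i,Y_i-Y_j)\ge\kappa.\label{eq:separated}
\end{gather}
The last bound holds because the noise contributes $(1-\rho)/B^2\ge0$ to the
covariance.

\subsection{Hyperparameters}

\begin{hyperparameters}
The tensor order, the tilt and the relative accuracy of the moments are
\[
 s=2\lceil50\kappa^{-2}\log k\rceil,\qquad t=16\sqrt{s/\kappa^3},\qquad
 \eta=e^{-4s/\kappa}.
\]
The internal accuracy is $\eps_0=\eps e^{-12t^2}$, and each random step may fail
with probability $\delta_0=\delta/(k(s+3))$.
\end{hyperparameters}

Note that $s$ is even, $\kappa^2s\ge100\log k\ge69$ and $\kappa t\ge16$. We will
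also use
\begin{equation}\label{eq:params}
 4ks\le e^{\kappa s/4},\qquad 4k^2\,25^s\le1/\eta,\qquad
 \eta^2=e^{-\kappa^2t^2/32}\ge e^{-t^2}.
\end{equation}
The first bound is the product of $4k\le k^5\le e^{\kappa s/20}$ and
$s\le\kappa^2s^2/50\le e^{\kappa s/5}$. The second follows from
$4k^2\le e^{s/2}$ and $25\le e^{7/2}$.

\subsection{Properties of Gaussians}

Let $\X'\sim N(\bm0,I_n)$ be independent of $(\X,\bm\xi)$, and put
$\Z=(\X+\iu\X')/t$. Let $L$ be an affine function of $(\X,\bm\xi)$ in which $\X$
has coefficient vector $\bm a$. Then $\E e^L=\exp(\E L+\frac12\Var L)$. Under
the probability measure with density $e^L/\E e^L$, the vectors $\X$, $\X'$,
$\bm\xi$ remain independent, $\X\sim N(\bm a,I_n)$, and $\X'\sim N(\bm0,I_n)$.

\begin{lemma}[Tilted Complex Moments]\label{lem:tilt}
Let $L$ be as above with $\norm{\bm a}\le4t$. For $1\le d\le2s$ and every real
order-$d$ tensor $\tH$ with $\norm\tH\le1$,
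\[
 \E\bigl[e^L\Z^{\otimes d}\bigr]=\E[e^L]\,(\bm a/t)^{\otimes d},\qquad
 \E\bigl[e^L|\ip\tH{\Z^{\otimes d}}|^p\bigr]\le5^{pd}\,\E[e^L]\quad(p=1,2).
\]
\end{lemma}

\begin{proof}
Under the tilted measure, $t\Z=\bm a+\G$, where the coordinates of $\G$ are
independent, have uniform phase independent of their modulus, and satisfy
$\E|G_1|^{2q}=2^qq!$. Hence the monomials $\G^{\bm m}$ are orthogonal, and
$\E|\G^{\bm m}|^2=2^{|\bm m|}\bm m!$. In particular, nonconstant monomials have
mean zero, which proves the identity.

For a real tensor $\mathsf F$ of order $q\le d$, the coefficient of $\G^{\bm m}$
in $\ip{\mathsf F}{\G^{\otimes q}}$ is a sum of $q!/\bm m!$ entries of
$\mathsf F$. By orthogonality and Cauchy--Schwarz,
\[
 \E|\ip{\mathsf F}{\G^{\otimes q}}|^2\le2^qq!\,\norm{\mathsf F}^2
 \le(2d)^q\norm{\mathsf F}^2 .
\]
Now expand $\ip\tH{(\bm a+\G)^{\otimes d}}$ into $2^d$ terms. A term with $q$
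factors of $\G$ has the form above, with
$\norm{\mathsf F}\le\norm{\bm a}^{d-q}$. The triangle inequality bounds the
$L^2$ norm of the sum by $(\norm{\bm a}+\sqrt{2d})^d\le(5t)^d$. This proves the
case $p=2$, which implies the case $p=1$.
\end{proof}

\subsection{Spectral Perturbation and Mean Estimation}

\begin{proposition}[Weyl's Inequality; {\cite[Corollary~III.2.6]{Bha97}}]
\label{prop:weyl}
The $j$-th largest eigenvalues of two real symmetric matrices $A,\wh A$ differ
by at most $\norm{A-\wh A}_{\mathrm{op}}\le\norm{A-\wh A}$.
\end{proposition}

\begin{proposition}[Median of Means; see \cite{LM19}]\label{prop:mom}
Suppose each coordinate of a random vector in $\R^m$ has second moment at most
$\mathsf v$, and let $0<\gamma\le\sqrt{\mathsf v}$. From
$O(m\mathsf v\gamma^{-2}\log(m/\delta_0))$ independent copies, the
coordinatewise median of means estimates its mean to Euclidean error $\gamma$
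with probability at least $1-\delta_0$. It takes $O(m)$ time per copy.
\end{proposition}

\section{Structure of Tilted Moments}\label{sec:moments}

In this section and the next, we are given an \emph{accurate list}: pairs
$(\wh\w_i,\wh b_i)_{i\in R}$, for some unknown and possibly empty
$R\subsetneq[k]$, with $\norm{\wh\w_i-\w_i}+|\wh b_i-b_i|\le\eps_0$. Put
\[
 Q=[k]\setminus R,\qquad c_j=\E e^{tY_j},\qquad c_\star=\max_{j\in Q}c_j,\qquad
 \tM_d=\sum_{j\in Q}c_j\w_j^{\otimes d}.
\]
By \eqref{eq:bounded}, $c_j\ge e^{-t+\kappa t^2/2}\ge1$.

The law of $(\xi_i)_{i\in R}$ depends only on $|R|$, $\rho$ and $B$. So for each
sample we can draw an independent copy $(\xi_i')_{i\in R}$ and compute the
\emph{peeling weight}
\[
 \omega=e^{tY_{\max}}-\max_{i\in R}e^{t\wh Y_i},\qquad
 \wh Y_i=\ip{\wh\w_i}{\X}+\wh b_i+\xi_i' .
\]
Here and below, an empty maximum is $0$.

\begin{theorem}[Tilted Moment Structure]\label{thm:moments}
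For $1\le d\le2s$ and every real order-$d$ tensor $\tH$ with $\norm\tH\le1$,
\[
 \text{\upshape(i)}\quad
 \bigl|\E[\omega\ip\tH{\Z^{\otimes d}}]-\ip\tH{\tM_d}\bigr|\le\eta c_\star/2,
 \qquad
 \text{\upshape(ii)}\quad
 \E\bigl[\omega^2|\ip\tH{\Z^{\otimes d}}|^2\bigr]\le e^{12t^2}.
\]
\end{theorem}

Later sections use the theorem only through the following consequence.

\begin{corollary}[Projected Moment Estimation]\label{cor:oracle}
Let $1\le d\le2s$, and let $U\in\R^{m\times n^d}$ have orthonormal rows. Apply
the median of means to $O(me^{13t^2}\log(m/\delta_0))$ fresh copies of
$\omega\RealPart(U\Z^{\otimes d})$. With probability at least $1-\delta_0$, the
result is within $\eta c_\star$ of $U\tM_d$.
\end{corollary}

\begin{proof}
Taking the supremum over $\tH$ in (i) shows that the mean is within
$\eta c_\star/2$ of $U\tM_d$. By (ii), applied to the rows of $U$,
Proposition~\ref{prop:mom} holds with $\mathsf v=e^{12t^2}$. Use it with
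$\gamma=\eta/2\le\eta c_\star/2$, and recall that $\eta^{-2}\le e^{t^2}$.
\end{proof}

\subsection{Overlap of Two Responses}

Write $W_i=e^{tY_i}$. The next lemma is the main estimate of the paper. Its
bound involves only $c_j$, even when $c_i$ is much larger.

\begin{lemma}[Overlap Bound]\label{lem:overlap}
For $i\ne j$, and $d,\tH$ as in Theorem~\ref{thm:moments},
\[
 \E\bigl[\min\{W_i,W_j\}\,|\ip\tH{\Z^{\otimes d}}|\bigr]\le5^d\eta^2c_j .
\]
\end{lemma}

\begin{proof}
A minimum is at most any convex combination, so $\min\{W_i,W_j\}\le e^L$ for
\[
 L=tY_j+\tfrac{\kappa t}8(Y_i-Y_j).
\]
The coefficient of $\X$ in $L$ has norm at most $t$. By \eqref{eq:bounded} and
\eqref{eq:separated},
\[
 \E L\le tb_j+\tfrac{\kappa t}4,\qquad
 \Var L\le t^2\Var Y_j-\tfrac{\kappa^2t^2}4+\tfrac{\kappa^2t^2}8 .
\]
Since $\kappa t\ge8$, this gives
$\E e^L\le c_je^{\kappa t/4-\kappa^2t^2/16}\le c_je^{-\kappa^2t^2/32}=\eta^2c_j$.
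Now apply Lemma~\ref{lem:tilt} with $p=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}

\begin{proof}
Write $\wh W_i=e^{t\wh Y_i}$. All the $Y_i$ and $\wh Y_i$ have mean at most $2$,
variance at most $5$, and $\X$-coefficient of norm at most $2$. Since $t\ge16$,
\begin{equation}\label{eq:W}
 \E W_i^2,\ \E\wh W_i^2\le e^{11t^2},\qquad
 \norm{W_i}_4,\ \norm{\wh W_i}_4\le e^{2t+10t^2}.
\end{equation}

\emph{Second moment.}
We have $\omega^2\le\sum_{i\in[k]}W_i^2+\sum_{i\in R}\wh W_i^2$. Apply
Lemma~\ref{lem:tilt} with $p=2$ to each term, with $\xi'_i$ in the role of
$\xi_i$ for the terms $\wh W_i^2$. The left side of (ii) is then at most
$2k\,25^{2s}e^{11t^2}\le\eta^{-2}e^{11t^2}\le e^{12t^2}$, by \eqref{eq:params}.

\emph{Error decomposition.}
The expectation in (i) is linear in the two terms of $\omega$, so it does not
change if we replace $\xi_i'$ by $\xi_i$. We do so, and write
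$\omega=\sum_{j\in Q}W_j-h+h'$, where
\[
 h=\sum_{j\in Q}W_j+\max_{i\in R}W_i-\max_{i\in[k]}W_i,\qquad
 h'=\max_{i\in R}W_i-\max_{i\in R}\wh W_i .
\]
By Lemma~\ref{lem:tilt}, $\E[W_j\Z^{\otimes d}]=c_j\w_j^{\otimes d}$. Thus the
sum over $Q$ contributes exactly $\ip\tH{\tM_d}$.

\emph{Overlap error.}
Let $a$ be an index that maximizes $W_a$. If $a\in R$, then
$h=\sum_{j\in Q}\min\{W_a,W_j\}$. If $a\in Q$, then
$h=\sum_{j\in Q\setminus\{a\}}\min\{W_a,W_j\}+\max_{i\in R}\min\{W_i,W_a\}$. In
both cases,
\[
 0\le h\le\sum_{j\in Q}\sum_{i\ne j}\min\{W_i,W_j\}.
\]
By Lemma~\ref{lem:overlap}, $h$ contributes at most $k^25^d\eta^2c_\star$ in
absolute value.

\emph{Recovered-regressor error.}
We have $|h'|\le\sum_{i\in R}t|Y_i-\wh Y_i|(W_i+\wh W_i)$. The list is accurate,
so $\norm{Y_i-\wh Y_i}_4\le2\eps_0$. H\"older's inequality and \eqref{eq:W} give
\[
 \norm{h'}_2\le4kt\eps_0e^{2t+10t^2}\le k\eps_0e^{11t^2}\le ke^{-t^2}\le k\eta^2 .
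\]
By Cauchy--Schwarz and Lemma~\ref{lem:tilt} with $L=0$, $h'$ contributes at most
$k5^d\eta^2$ in absolute value.

Since $c_\star\ge1$, the two errors add up to at most
$2k^225^s\eta^2c_\star\le\eta c_\star/2$, by \eqref{eq:params}.
\end{proof}

\section{Implicit Tensor Decomposition}\label{sec:tensor}

We now use the moments $\tM_d$ to find the direction of one regressor that is
not on the list.

\begin{theorem}[Finding a New Direction]\label{thm:direction}
Given an accurate list, with probability at least $1-(s+2)\delta_0$,
\textsc{FindDirection} (Algorithm~\ref{alg:find}) returns a unit vector $\vv$
with $\norm{\vv-\uu_j}\le\kappa/4$ for some $j\in Q$. It uses
$\Ot(n^2)\,k^{O(\kappa^{-5})}\log(1/\delta_0)$ samples and
$\Ot(n^4)\,k^{O(\kappa^{-5})}\log(1/\delta_0)$ time.
\end{theorem}

\begin{algorithm}[ht]
\caption{\textsc{FindDirection}}\label{alg:find}
\KwIn{An accurate list}
$C_0\gets1\in\R^{1\times1}$\;
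\For{$r=1,\dots,s$}{
 $U_r\gets C_{r-1}\otimes I_n$\;
 $\wh A_r\gets$ estimate of $(U_r\otimes U_r)\tM_{2r}$, viewed as a square matrix
   \tcp*[r]{Corollary~\ref{cor:oracle}}
 $V_r\gets$ matrix whose rows are $k$ orthonormal top eigenvectors of $\wh A_r$\;
 $C_r\gets V_rU_r$\;
}
$\wh N\gets$ estimate of $(C_s\otimes I_n)\tM_{s+1}$
   \tcp*[r]{Corollary~\ref{cor:oracle}}
$\tT\gets(C_s^\top\otimes I_n)\wh N$\;
\For{each of $\lceil2\cdot50^s\log(1/\delta_0)\rceil$ trials}{
 Draw independent $\z_1,\dots,\z_s\sim N(\bm0,I_n)$\;
 $\y\gets\tT(\z_1,\dots,\z_s,\cdot)\in\R^n$; if $\y\ne\bm0$, record the candidate
 $\y/\norm\y$\;
}
\Return a candidate $\vv$ with the largest score $\ip\tT{\vv^{\otimes(s+1)}}$
(any unit vector if there is none)\;
\end{algorithm}

By induction, $U_r$ and $C_r$ have orthonormal rows, so
Corollary~\ref{cor:oracle} applies. The matrix $\wh A_r$ has order $n$ or $kn$,
and it is symmetric because each sample is. Only $V_1,\dots,V_s$ and $\wh N$ are
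stored. The recursion
\begin{equation}\label{eq:recursion}
 C_r(\z_1\otimes\dots\otimes\z_r)
 =V_r\bigl(C_{r-1}(\z_1\otimes\dots\otimes\z_{r-1})\otimes\z_r\bigr)
\end{equation}
applies $C_r$ to a real or complex product tensor in $O(sk^2n)$ time. This is
all the algorithm needs. Indeed,
$(U_r\otimes U_r)\Z^{\otimes2r}=(U_r\Z^{\otimes r})^{\otimes2}$ and
$(C_s\otimes I_n)\Z^{\otimes(s+1)}=C_s\Z^{\otimes s}\otimes\Z$. Also, viewing
$\wh N$ as a $k\times n$ matrix,
$\tT(\z_1,\dots,\z_s,\cdot)=\wh N^\top C_s(\z_1\otimes\dots\otimes\z_s)$.

For the analysis, write
\[
 \tM_{s+1}=\sum_{j\in Q}\lambda_j\uu_j^{\otimes(s+1)},\qquad
 \lambda_j=c_j\norm{\w_j}^{s+1},
\]
and fix $\star\in Q$ such that $\lambda_\star=\max_{j\in Q}\lambda_j$. (The
maxima $\lambda_\star$ and $c_\star$ may be attained at different indices.)

\subsection{Iterative Projections}\label{sec:projections}

\begin{lemma}[Compression Error]\label{lem:compress}
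If each of the $s+1$ estimates has error at most $\eta c_\star$, then
\begin{equation}\label{eq:close}
 \norm{\tT-\tM_{s+1}}\le e^{-s}\lambda_\star .
\end{equation}
\end{lemma}

\begin{proof}
\emph{One projection.}
Fix $r$, and put $\x_j=U_r\w_j^{\otimes r}$ and $P=I-V_r^\top V_r$. The matrix
$\wh A_r$ estimates $A_r=\sum_{j\in Q}c_j\x_j\x_j^\top$, which has rank at most
$k$. By Weyl's inequality, all eigenvalues of $\wh A_r$ after the top $k$ are at
most $\eta c_\star$. Hence $P\wh A_rP\preceq\eta c_\star I$, and for $j\in Q$,
\[
 c_j(P\x_j)(P\x_j)^\top\preceq PA_rP\preceq2\eta c_\star I,
 \qquad\text{so}\qquad c_j\norm{P\x_j}^2\le2\eta c_\star .
\]

\emph{Summing the losses.}
Let
$\ell_{j,r}=\norm{(I-C_r^\top C_r)\w_j^{\otimes r}}^2
=\norm{\w_j}^{2r}-\norm{C_r\w_j^{\otimes r}}^2$, so that $\ell_{j,0}=0$. We have
$\x_j=C_{r-1}\w_j^{\otimes(r-1)}\otimes\w_j$ and
$\norm{C_r\w_j^{\otimes r}}^2=\norm{\x_j}^2-\norm{P\x_j}^2$. Therefore
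\[
 \ell_{j,r}=\norm{\w_j}^2\ell_{j,r-1}+\norm{P\x_j}^2
 \le\ell_{j,r-1}+2\eta c_\star/c_j .
\]
Thus $c_j\ell_{j,s}\le2s\eta c_\star$, and so
$c_j\sqrt{\ell_{j,s}}\le c_\star\sqrt{2s\eta}$. By \eqref{eq:params},
\[
 \norm{\tT-\tM_{s+1}}
 \le\eta c_\star+\sum_{j\in Q}c_j\sqrt{\ell_{j,s}}
 \le4ks\sqrt\eta\,c_\star\le e^{-s/\kappa}c_\star .
\]
Finally, $\lambda_\star\ge\kappa^sc_\star\ge e^{s-s/\kappa}c_\star$, by
\eqref{eq:bounded} and the inequality $\log(1/\kappa)\le1/\kappa-1$.
\end{proof}

\subsection{Random Contractions}\label{sec:contractions}

\begin{lemma}[One Trial]\label{lem:trial}
Suppose \eqref{eq:close} holds. With probability at least $50^{-s}/2$, a trial
records a candidate within distance $1/s$ of $\uu_\star$.
\end{lemma}

\begin{proof}
Let $a_l=\ip{\uu_\star}{\z_l}$. With probability at least $50^{-s}$, we have
$a_l\ge2$ for all $l\in[s]$. Condition on such values $a_1,\dots,a_s$, and put
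$\bm\zeta_l=\z_l/a_l$. Replacing each $\z_l$ by $\bm\zeta_l$ does not change the
candidate. The $\bm\zeta_l$ are independent and satisfy
\[
 \ip{\uu_\star}{\bm\zeta_l}=1,\qquad
 S_l\coloneqq\E\,\bm\zeta_l\bm\zeta_l^\top
 \preceq\uu_\star\uu_\star^\top+\tfrac14(I-\uu_\star\uu_\star^\top)\preceq I .
\]
With $\tE=\tT-\tM_{s+1}$, the contraction is
\[
 \y=\lambda_\star\uu_\star
 +\sum_{j\in Q\setminus\{\star\}}\lambda_j\uu_j\prod_{l=1}^s\ip{\uu_j}{\bm\zeta_l}
 +\tE(\bm\zeta_1,\dots,\bm\zeta_s,\cdot).
\]
For $j\ne\star$, \eqref{eq:separated} gives
$\E\ip{\uu_j}{\bm\zeta_l}^2\le1-\frac34(1-\ip{\uu_j}{\uu_\star}^2)
\le1-\frac34\kappa\le e^{-\kappa/2}$. By independence, each product has expected
absolute value at most $e^{-\kappa s/4}$. The last term has expected squared norm
$\ip\tE{(S_1\otimes\dots\otimes S_s\otimes I)\tE}\le\norm\tE^2$. Hence, by
\eqref{eq:close} and \eqref{eq:params},
\[
 \E\norm{\y/\lambda_\star-\uu_\star}\le(k-1)e^{-\kappa s/4}+e^{-s}\le\frac1{4s}.
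\]
By Markov's inequality, this distance is at most $1/(2s)$ with probability at
least $1/2$. Normalizing $\y$ at most doubles it.
\end{proof}

\begin{lemma}[Scoring Candidates]\label{lem:score}
Suppose \eqref{eq:close} holds, and let $\vv$ be a unit vector.
\begin{enumerate}[(i)]
\item If $\norm{\vv-\uu_\star}\le1/s$, then $\vv$ has score at least
$\frac34\lambda_\star$.
\item If $\vv$ has score at least $\frac34\lambda_\star$, then
$\norm{\vv-\uu_j}\le\kappa/4$ for some $j\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The score is within $e^{-s}\lambda_\star$ of
$\sum_{j\in Q}\lambda_j\ip{\uu_j}\vv^{s+1}$.

For (i), we have $\ip{\uu_\star}\vv^{s+1}\ge(1-\frac1{2s^2})^{s+1}\ge1-\frac1s$.
For $j\ne\star$, we have $|\ip{\uu_j}\vv|\le1-\kappa+\frac1s\le1-\frac\kappa2$.
So the score is at least
$(1-\frac1s-ke^{-\kappa s/2}-e^{-s})\lambda_\star\ge(1-\frac3s)\lambda_\star
\ge\frac34\lambda_\star$.

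For (ii), the sum is at least $\lambda_\star/2$, so some $j\in Q$ has
$\ip{\uu_j}\vv^{s+1}\ge1/(2k)$. Since $s+1$ is odd,
$\ip{\uu_j}\vv\ge(2k)^{-1/(s+1)}\ge1-\log(2k)/s$. Hence
$\norm{\vv-\uu_j}^2\le2\log(2k)/s\le\kappa^2/25$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:direction}}

\begin{proof}
Each estimate uses fresh samples. By Corollary~\ref{cor:oracle} and
Lemma~\ref{lem:compress}, \eqref{eq:close} holds except with probability
$(s+1)\delta_0$. By Lemma~\ref{lem:trial}, some candidate is then within $1/s$
of $\uu_\star$, except with probability $\delta_0$. By
Lemma~\ref{lem:score}(i) the largest score is at least $\frac34\lambda_\star$,
and Lemma~\ref{lem:score}(ii) applies to the output.

\emph{Sample complexity and running time.}
Each estimate has $m\le k^2n^2$ coordinates. By \eqref{eq:recursion}, a sample
or a trial takes $O(sk^2n^2)$ time. An eigendecomposition takes $O(k^3n^3)$
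time. The bounds follow because $s$, $50^s$ and $e^{13t^2}$ are all
$k^{O(\kappa^{-5})}$.
\end{proof}

\section{Refinement by Shifting the Covariates}\label{sec:refine}

Let $\theta=\sqrt{2\log(1/\eps_0)}\ge1$ and $\Gamma=32\theta/\kappa$. For a unit
vector $\vv$, put
\[
 \G=\X-\Gamma\vv,\qquad
 \omega_{\vv}=e^{\Gamma\ip\vv\X-\Gamma^2/2},\qquad
 \bm\Psi=\bigl(\G,\ 1-\Gamma\ip\vv\G\bigr)\in\R^n\times\R .
\]
The routine $\textsc{Refine}(\vv)$ returns the median-of-means estimate
$(\wh\w,\wh b)$ of $\E[\omega_{\vv}Y_{\max}\bm\Psi]$, computed from fresh samples
to Euclidean error $\eps_0/4$.

\begin{theorem}[Refinement]\label{thm:refine}
If $\norm{\vv-\uu_i}\le\kappa/4$, then
$\norm{\wh\w-\w_i}+|\wh b-b_i|\le\eps_0$ with probability at least $1-\delta_0$.
The routine uses $n\,\eps_0^{-O(\kappa^{-2})}\log(n/\delta_0)$ samples and
$O(n)$ time per sample.
\end{theorem}

\begin{proof}
Let $\E'$ denote expectation under the measure with density $\omega_{\vv}$.
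Under this measure $\G$ is a standard Gaussian vector, and the noise is
independent of $\G$ and has its original law. Since
$Y_i=\ip{\w_i}\G+\Gamma\ip{\w_i}\vv+b_i+\xi_i$, we get
$\E'[Y_i\bm\Psi]=(\w_i,b_i)$. The bias is therefore $\E'[D\bm\Psi]$, where
$D=Y_{\max}-Y_i$.

\emph{Bias.}
For $j\ne i$, \eqref{eq:separated} gives
$\ip{\w_i-\w_j}\vv\ge\kappa-2\cdot\kappa/4=\kappa/2$. Under the new measure,
$Y_j-Y_i$ is thus Gaussian with mean at most $2-\Gamma\kappa/2\le-8\theta$ and
variance at most $8$. Since $x^2\le e^{\theta x}$ for $x\ge0$,
\[
 \E'D^2\le\sum_{j\ne i}\E'e^{\theta(Y_j-Y_i)}\le ke^{-4\theta^2}.
\]
By Cauchy--Schwarz, applied to $D\ip\x\G$ for unit vectors $\x$ and to
$D(1-\Gamma\ip\vv\G)$,
\[
 \norm{\E'[D\G]}+\bigl|\E'[D(1-\Gamma\ip\vv\G)]\bigr|
 \le(2+\Gamma)\sqrt k\,e^{-2\theta^2}
 \le\frac{64k}\kappa e^{-\theta^2}=\frac{64k}\kappa\eps_0^2\le\frac{\eps_0}2 .
\]
The last step uses $128k/\kappa\le128ks\le32e^s\le1/\eps_0$.

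\emph{Sampling error.}
Under the original measure, $\norm{\omega_{\vv}}_6=e^{5\Gamma^2/2}$ and
$\norm{Y_{\max}}_6=O(k)$, and each coordinate of $\bm\Psi$ has $L^6$ norm
$O(\Gamma^2)$. By H\"older's inequality, each coordinate of
$\omega_{\vv}Y_{\max}\bm\Psi$ has second moment at most
$k^2e^{O(\Gamma^2)}=\eps_0^{-O(\kappa^{-2})}$. Proposition~\ref{prop:mom} gives
the stated cost. Sampling adds at most $\sqrt2\,\eps_0/4\le\eps_0/2$ to the
error.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{algorithm}[ht]
\caption{\textsc{RecoverAll}}\label{alg:all}
\KwIn{$k,B,\Delta,\rho,\eps,\delta$ and sample access to $(\X,Y_{\max})$}
Divide all responses by $B$, and start with an empty list $\mathcal L$\;
\For{each of $k$ rounds}{
 $\vv\gets\textsc{FindDirection}(\mathcal L)$\;
 Append $\textsc{Refine}(\vv)$ to $\mathcal L$\;
}
\Return $\mathcal L$ with every entry multiplied by $B$\;
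\end{algorithm}

\begin{proof}
Suppose that a round starts with an accurate list for a set $R$. This is true in
the first round, with $R=\varnothing$. By Theorem~\ref{thm:direction}, $\vv$ is
within $\kappa/4$ of $\uu_j$ for some $j\notin R$. By Theorem~\ref{thm:refine},
the appended pair is within $\eps_0$ of $(\w_j,b_j)$. So the round adds one new
regressor, except with probability $(s+3)\delta_0=\delta/k$. With probability at
least $1-\delta$, all $k$ rounds succeed. In the original scale, each error is
then at most $B\eps_0\le\eps$, because $B\le1/\kappa\le e^{12t^2}$.

\emph{Sample complexity and running time.}
We have $1/\eps_0=k^{O(\kappa^{-5})}/\eps$ and
$\log(1/\delta_0)=O(\log(ks)\log(1/\delta))$. Adding the costs in
Theorems~\ref{thm:direction} and~\ref{thm:refine} over the $k$ rounds gives
$\Ot(n^2)\,\mathcal C$ samples and $\Ot(n^4)\,\mathcal C$ time.
\end{proof}

\begin{thebibliography}{DDWZ26}

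\bibitem[Bha97]{Bha97}
R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[BKS15]{BKS15}
B.~Barak, J.~A. Kelner and D.~Steurer.
Dictionary learning and tensor decomposition via the sum-of-squares method.
\emph{STOC}, 2015. arXiv:1407.1543.

\bibitem[CDIZ23]{CDIZ23}
Y.~Cherapanamjeri, C.~Daskalakis, A.~Ilyas and M.~Zampetakis.
What makes a good fisherman? Linear regression under self-selection bias.
\emph{STOC}, 2023. arXiv:2205.03246.

\bibitem[DDWZ26]{DDWZ26}
I.~Diakonikolas, J.~Diakonikolas, P.~Wang and N.~Zarifis.
Learning positive linear combinations of ReLUs in fully polynomial time.
arXiv:2610.32940, 2026.

\bibitem[DK25]{DK25}
I.~Diakonikolas and D.~M. Kane.
Implicit high-order moment tensor estimation and learning latent variable models.
\emph{FOCS}, 2025. arXiv:2411.15669.

\bibitem[FJ72]{FJ72}
R.~C. Fair and D.~M. Jaffee.
Methods of estimation for markets in disequilibrium.
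\emph{Econometrica} 40(3), 1972.

\bibitem[GM24]{GM24}
J.~Gaitonde and E.~Mossel.
Sample-efficient linear regression with self-selection bias.
arXiv:2402.14229, 2024.

\bibitem[GPGR22]{GPGR22}
A.~Ghosh, A.~Pananjady, A.~Guntuboyina and K.~Ramchandran.
Max-affine regression: parameter estimation for Gaussian designs.
\emph{IEEE Transactions on Information Theory} 68(3), 2022.

\bibitem[KMZ26]{KMZ26}
A.~Kalavasis, A.~Mehrotra and F.~Zhou.
Can SGD select good fishermen? Local convergence under self-selection biases.
\emph{COLT}, 2026. arXiv:2504.07133.

\bibitem[LL22]{LL22}
A.~Liu and J.~Li.
Clustering mixtures with almost optimal separation in polynomial time.
\emph{STOC}, 2022.

\bibitem[LM19]{LM19}
G.~Lugosi and S.~Mendelson.
Mean estimation and regression under heavy-tailed distributions: a survey.
\emph{Foundations of Computational Mathematics} 19, 2019.

\bibitem[Roy51]{Roy51}
A.~D. Roy.
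Some thoughts on the distribution of earnings.
\emph{Oxford Economic Papers} 3(2), 1951.

\bibitem[Zhe26]{Zhe26}
Z.~Zheng.
Polynomial learning of positive ReLU networks under Gaussian inputs.
arXiv:2610.25116, 2026.

\bibitem[Zho26]{Zho26}
F.~Zhou.
Linear regression with self-selection bias in polynomial time.
arXiv:2611.17228, 2026.

\end{thebibliography}

\end{document}
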